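\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand\N{\mathbb N}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\ii{\mathrm i}
\newcommand\al\alpha
\newcommand\la\lambda
\newcommand\ep\varepsilon
\DeclareMathOperator\im{Im}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}

\title[Spectrahedral relaxations via complex eigenvalues]{Spectrahedral relaxations of rigidly convex sets via complex eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sawall and Schweighofer attach to a real zero polynomial a small spectrahedron, determined by its degree and its cubic part, and deduce from the Helton--Vinnikov theorem that it contains the rigidly convex set of the polynomial. We give a short self-contained proof of this inclusion in full generality. It consists in factoring the polynomial along one complex line and taking the imaginary part of a sum of cubes. Beyond the fundamental theorem of algebra, it needs only the continuity of the roots of a univariate polynomial. The same idea yields their description of a rigidly convex set as a slice of the cone of nonnegative polynomials.
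\end{abstract}

\maketitle

\section*{Introduction}

Let $p\in\R[x_1,\ldots,x_n]$ be a \emph{real zero polynomial}, so that for each $a\in\R^n$ all complex zeros of $t\mapsto p(ta)$ are real. Its \emph{rigidly convex set} $C(p)$ consists of those $a$ for which none of these zeros lies in $(0,1)$. For an integer $d\ge\deg p$, Sawall and Schweighofer \cite{ss} read off a linear form $L=L_{p,d}$ from the logarithm of $p$ and consider the spectrahedron
\[S_d(p)=\{a\in\R^n\mid L((1+a^Tx)\ell^2)\ge0\text{ for all $\ell\in\R[x]$ with $\deg\ell\le1$}\}.\]
Their main theorem \cite[Theorem 2.22]{ss}, which goes back to \cite{sch}, states that
\[C(p)\subseteq S_d(p).\]
Their proof restricts $p$ to a plane, writes the restriction as a determinant by the hermitian version of the Helton--Vinnikov theorem \cite{hv}, and expresses $L$ through traces of Hurwitz products. The inclusion can also be translated into earlier results of G\"uler \cite{gul} and Saunderson \cite{sau} on hyperbolic polynomials.

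We will prove the inclusion directly. Let $a\in C(p)$ and $g:=1+a^Tx$. The values $L((\ell+\ii g)^k)$ are the power sums of $d$ complex numbers (Proposition \ref{powersums}), and a classical argument of G\aa rding \cite{gar} places these numbers in the closed upper half-plane (Lemma \ref{halfplane}). The imaginary parts of the first and the third power sum then give
\[3L(g\ell^2)\ge L(g^3)-L(g)^3.\]
The left hand side is a quadratic form in $\ell$, and the right hand side does not involve $\ell$. A quadratic form that is bounded from below is nonnegative, so $a\in S_d(p)$ (Theorem \ref{relaxation}). The first two steps are classical, and we prove them in full. Our contribution is the last step, which we have not seen elsewhere. It takes the place of the determinantal representation.

Sections \ref{sEigen} and \ref{sRelax} contain the whole proof. In Section \ref{sSlice}, we replace the cube by an arbitrary increasing polynomial and obtain \cite[Theorem 5.1]{ss}, whose original proof also rests on the Helton--Vinnikov theorem. Subsection \ref{ssConnection} compares our argument with the other known approaches.

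\subsection*{Notation}

Throughout, $x=(x_1,\ldots,x_n)$ is a tuple of variables, $s$ and $t$ are single variables, and $\ii$ is the imaginary unit. For $\al\in\N_0^n$, the symbols $|\al|$, $x^\al$ and $\binom{|\al|}\al$ stand for the sum of the entries, the monomial and the multinomial coefficient.

\section{Real zero polynomials and eigenvalues}\label{sEigen}

\subsection{Definitions}

\begin{df}[{\cite{hv,ss}}]
A polynomial $p\in\R[x]$ is \emph{real zero} if $p(\zeta a)\ne0$ for all $a\in\R^n$ and $\zeta\in\C\setminus\R$. In this case $p(0)\ne0$, and the \emph{rigidly convex set} of $p$ is
\[C(p):=\{a\in\R^n\mid p(\zeta a)\ne0\text{ for all }\zeta\in(0,1)\}.\]
\end{df}

For the rest of the article, we fix a real zero polynomial $p$ and an integer $d\ge\deg p$. The polynomial
\[P(t,x):=t^d\,\frac{p(x/t)}{p(0)}\in\R[t,x]\]
is homogeneous of degree $d$ and monic of degree $d$ in $t$.

\begin{df}
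The \emph{eigenvalues} of $w\in\C^n$ are the numbers $\la_1(w),\ldots,\la_d(w)\in\C$, listed in any order, for which $P(t,w)=\prod_{j=1}^d(t+\la_j(w))$.
\end{df}

\begin{rem}\label{basic}
By homogeneity,
\begin{equation}\label{factor}
P(t,sw)=\prod_{j=1}^d(t+s\la_j(w)),\qquad\text{and so}\qquad\frac{p(sw)}{p(0)}=\prod_{j=1}^d(1+s\la_j(w)).
\end{equation}
The roots of $p(sw)\in\C[s]$ are thus the numbers $-1/\la_j(w)$ with $\la_j(w)\ne0$. Hence every $a\in\R^n$ has only real eigenvalues, and $a\in C(p)$ if and only if all of them are at least $-1$.
\end{rem}

\subsection{Eigenvalues of complex vectors}

We use the continuity of roots in the following standard form. Let $f_u\in\C[s]$, $u\in[0,1]$, be polynomials of the same degree whose coefficients are continuous in $u$. If no $f_u$ has a real root, then the number of roots of $f_u$ in the open lower half-plane, counted with multiplicity, does not depend on $u$.

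The next lemma and its proof are essentially due to G\aa rding \cite{gar}, see also the exposition in \cite{ren}.

\begin{lem}\label{halfplane}
Let $a\in C(p)$ and $b\in\R^n$. Then every eigenvalue $\la$ of $b+\ii a$ satisfies $\im\la\ge-1$.
\end{lem}

\begin{proof}
Suppose $\im\la<-1$. Choose $r\in\R$ with $1<r<-\im\la$ and set $\tau:=-\la-\ii r$, so that $\im\tau>0$. By Remark \ref{basic}, all the numbers $r+\la_j(a)$ are positive. For $u\in[0,1]$, consider
\[f_u:=P(\tau+rs,\,ub+sa)\in\C[s].\]
Each $f_u$ has degree $d$, since its coefficient of $s^d$ is $P(r,a)=\prod_j(r+\la_j(a))>0$. No $f_u$ has a real root, since for real $s$ the eigenvalues of $ub+sa$ are real while $\tau+rs$ is not. By \eqref{factor}, the roots of $f_0$ are the numbers $-\tau/(r+\la_j(a))$, which lie in the open lower half-plane. By continuity, so do all roots of $f_1$. But $f_1(\ii)=P(-\la,b+\ii a)=0$, a contradiction.
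\end{proof}

\section{The relaxation}\label{sRelax}

\subsection{The linear form and power sums}

\begin{df}[{\cite[Definition 2.4]{ss}}]
The linear form $L=L_{p,d}\colon\R[x]\to\R$ is determined by $L(1)=d$ and the identity of formal power series
\begin{equation}\label{dfL}
-\log\frac{p(-x)}{p(0)}=\sum_{\al\in\N_0^n\setminus\{0\}}\frac1{|\al|}\binom{|\al|}\al L(x^\al)x^\al.
\end{equation}
\end{df}

We extend $L$ to $\C[x]$ by $L(f+\ii h):=L(f)+\ii L(h)$ for $f,h\in\R[x]$. The following is the usual generating function for power sums. For real $w$, compare \cite[Proposition 2.16]{ss}.

\begin{pro}\label{powersums}
For all $w\in\C^n$ and $q\in\C[t]$,
\[L(q(w^Tx))=\sum_{j=1}^dq(\la_j(w)).\]
\end{pro}

\begin{proof}
Substitute $sw$ for $x$ in the two power series in \eqref{dfL}. Using \eqref{factor} on the left and the multinomial theorem on the right, we get
\[\sum_{k=1}^\infty\frac{s^k}k\sum_{j=1}^d\la_j(w)^k=\sum_{k=1}^\infty\frac{s^k}kL((w^Tx)^k)\]
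in $\C[[s]]$. This is the claim for $q=t^k$ with $k\ge1$. The case $q=1$ is $L(1)=d$, and the general case follows by linearity.
\end{proof}

\subsection{Proving the inclusion}

\begin{df}[{\cite[Definition 2.19]{ss}}]
With $x_0:=1$, set
\[M_{p,d}(a):=\bigl(L((1+a^Tx)x_jx_k)\bigr)_{0\le j,k\le n}\qquad(a\in\R^n)\]
and $S_d(p):=\{a\in\R^n\mid M_{p,d}(a)\succeq0\}$. Moreover, $S(p):=S_{\deg p}(p)$.
\end{df}

Thus $a\in S_d(p)$ means that $L((1+a^Tx)\ell^2)\ge0$ for all $\ell\in\R[x]$ of degree at most one.

\begin{thm}[Sawall and Schweighofer]\label{relaxation}
For every real zero polynomial $p$ and every integer $d\ge\deg p$, we have $C(p)\subseteq S_d(p)$. In particular, $C(p)\subseteq S(p)$.
\end{thm}

\begin{proof}
Fix $a\in C(p)$ and set $g:=1+a^Tx$. Let $\ell=c+b^Tx$ with $c\in\R$ and $b\in\R^n$, and write
\[c+\ii+\la_j(b+\ii a)=\xi_j+\ii\eta_j\qquad\text{with }\xi_j,\eta_j\in\R.\]
By Lemma \ref{halfplane}, all $\eta_j$ are nonnegative. Since $\ell+\ii g=c+\ii+(b+\ii a)^Tx$, Proposition \ref{powersums} with $q=(c+\ii+t)^k$ gives
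\[L((\ell+\ii g)^k)=\sum_{j=1}^d(\xi_j+\ii\eta_j)^k.\]
Take imaginary parts. For $k=1$, we obtain $L(g)=\sum_j\eta_j$. For $k=3$, we obtain
\[3L(g\ell^2)-L(g^3)=\sum_{j=1}^d(3\xi_j^2\eta_j-\eta_j^3)\ge-\sum_{j=1}^d\eta_j^3\ge-\Bigl(\sum_{j=1}^d\eta_j\Bigr)^3=-L(g)^3.\]
As $\ell$ was arbitrary, we may replace it by $N\ell$, so that
\[3N^2L(g\ell^2)\ge L(g^3)-L(g)^3\qquad\text{for all }N\in\N.\]
This forces $L(g\ell^2)\ge0$. Hence $a\in S_d(p)$.
\end{proof}

\section{Rigidly convex sets and nonnegative polynomials}\label{sSlice}

\subsection{Replacing the cube}

For $d=\deg p$, the equivalence of (a) and (c) below is \cite[Theorem 5.1]{ss}.

\begin{thm}\label{slice}
Suppose $d\ge1$. For $a\in\R^n$, the following are equivalent:
\begin{enumerate}[(a)]
\item $a\in C(p)$.
\item $L((1+a^Tx)q(b^Tx))\ge0$ for all $b\in\R^n$ and all $q\in\R[t]$ with $q\ge0$ on $\R$.
\item $L((1+a^Tx)(b^Tx-z_1)^2\cdots(b^Tx-z_{d-1})^2)\ge0$ for all $b\in\R^n$ and $z\in\R^{d-1}$.
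\end{enumerate}
\end{thm}

\begin{proof}
Set $g:=1+a^Tx$.

(a)$\implies$(b). Fix $b$ and $q$, and choose $Q\in\R[t]$ with $Q'=q$. For $\ep\in(0,1]$, write
\[\ii\ep+\la_j(b+\ii\ep a)=\xi_j+\ii\eta_j\]
with real numbers $\xi_j,\eta_j$ depending on $\ep$. These stay bounded, because the monic polynomials $P(t,b+\ii\ep a)$ have bounded coefficients. By \eqref{factor}, the eigenvalues of $b+\ii\ep a$ are $\ep$ times those of $\ep^{-1}b+\ii a$, so Lemma \ref{halfplane} gives $\eta_j\ge0$. Proposition \ref{powersums} yields
\[\ep L(g)=\sum_{j=1}^d\eta_j\qquad\text{and}\qquad L(Q(b^Tx+\ii\ep g))=\sum_{j=1}^dQ(\xi_j+\ii\eta_j).\]
The first identity shows $0\le\eta_j\le\ep L(g)$. In the second, we expand both sides by Taylor's formula and take imaginary parts. This gives
\[\ep L(g\,q(b^Tx))=\sum_{j=1}^d\eta_jq(\xi_j)+O(\ep^3).\]
The sum is nonnegative. Dividing by $\ep$ and letting $\ep\to0$ proves (b).

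(b)$\implies$(c) is clear.

(c)$\implies$(a). Here we follow \cite{ss}. Suppose $a\notin C(p)$. By Remark \ref{basic}, we can number the eigenvalues of $a$ so that $\mu:=\la_d(a)<-1$. For $k<d$, set $z_k:=\la_k(a)$ if $\la_k(a)\ne\mu$, and $z_k:=0$ otherwise. Then $q:=\prod_{k=1}^{d-1}(t-z_k)^2$ is positive at $\mu$ and vanishes at every eigenvalue of $a$ different from $\mu$. By Proposition \ref{powersums},
\[L(g\,q(a^Tx))=\sum_{j:\,\la_j(a)=\mu}(1+\mu)q(\mu)<0,\]
so (c) fails for $b=a$.
\end{proof}

\begin{rem}
Condition (b) describes an intersection of closed half-spaces. So we recover G\aa rding's theorem that $C(p)$ is convex, which was not used above.
\end{rem}

\subsection{Connection to the work of G\"uler and Saunderson}\label{ssConnection}

The polynomial $P$ is hyperbolic in direction $(1,0)$, and $a\in C(p)$ says that $v:=(1,a)$ lies in its closed hyperbolicity cone. Let $g=1+a^Tx$, $\ell=c+b^Tx$ and $h:=(c,b)$, and write $D_h$ for the derivative in direction $h$. From \eqref{factor} and Proposition \ref{powersums}, one gets $(D_h^3\log P)(1,0)=2L(\ell^3)$ and, by polarization,
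\[(D_vD_h^2\log P)(1,0)=2L(g\ell^2).\]
Theorem \ref{relaxation} is therefore an affine form of G\"uler's result \cite[Theorem 6.1]{gul} that the barrier $-\log P$ has \emph{negative curvature} in the sense of \cite[Section 6]{nt}. Similarly, Theorem \ref{slice} corresponds to Saunderson's description of hyperbolicity cones by parameterized Hermite matrices \cite[Theorem 3.7]{sau}, which extends a result of Kummer, Plaumann, and Vinzant \cite{kpv}.

Through these translations, one could already avoid the Helton--Vinnikov theorem, at the price of other tools. Saunderson relies on a lemma of Atiyah, Bott, and G\aa rding \cite[Lemma 3.27]{abg}, a version of which also appears in \cite{gul}. It says that along a line in direction $v$ the eigenvalues can be arranged as real analytic functions with nonnegative derivatives. The proof in \cite[Theorem 2.9]{hl} uses local uniformization of algebraic curves, analytic continuation and a count of roots with multiplicities. Alternatively, one can start from G\aa rding's theorem that $P$ is hyperbolic in every interior direction of its cone, and then pass through the concavity of $P/D_vP$ \cite{bgls} or through the interlacing of $P$ and $D_vP$ \cite{kpv}.

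Of this theory, the proof of Theorem \ref{relaxation} keeps only Lemma \ref{halfplane}, which is the opening step in the standard proof of G\aa rding's theorem. Nothing is differentiated, and the eigenvalues never have to be numbered consistently. For this reason multiple roots need no attention. Boundary points of $C(p)$ and the case $d>\deg p$ are covered by the same lines.

\section*{Declaration of AI usage}

This article, including its proofs, was written by an artificial intelligence system.

\end{document}
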